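\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm, a4paper]{geometry}

\def\norm#1{\|#1\|}
\newcommand{\e}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Euler equations beyond Dini summability]{Local well-posedness of the incompressible Euler equations beyond Dini summability and the inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

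\begin{abstract}
We solve the Euler and Navier-Stokes equations in $\R^d$, $d\geq2$, uniformly in the viscosity, in a space $X_2$ of Lipschitz fields whose affine oscillations are square summable over scales and need not be summable. It is strictly larger than $B^1_{\infty,1}$ and than the bounded part of the critical Campanato space of Chae and Wolf. Continuous dependence and the inviscid limit hold in the closure of the smooth fields in $X_2$, and also in $B^s_{p,r}$ for all $s>-1$ and $r<\infty$. The result is sharp in two ways. Among spaces of Lipschitz fields defined by the size of the Littlewood-Paley pieces, the Euler equations have uniform local Lipschitz bounds exactly in those on which Dorronsoro's square function is bounded. Moreover, $X_2$ belongs to a scale $X_q$ in which existence fails for every $q>2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the incompressible Navier-Stokes equations in $\R^d$, $d\geq 2$,
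\begin{align}\label{eq:NS}
\begin{cases}
\p_t u+u\cdot \na u-\e \De u=-\na P,\\
\dv u=0,\\
u(0,x)=u_0,
\end{cases}
\end{align}
for the velocity $u$ and the pressure $P$. The viscosity $\e$ ranges over $[0,1]$, and $\e=0$ gives the Euler equations. By a \emph{Lipschitz solution} on $[0,T]$ we mean a distributional solution in $L^\infty(0,T;W^{1,\infty})$ with $P=(-\De)^{-1}\dv(u\cdot\na u)$; see \eqref{eq:Pi}.

We ask how large a space of data can be if \eqref{eq:NS} is to have Lipschitz solutions on an interval independent of $\e$, converging as $\e\to0$ in the norm of the data. Masmoudi \cite{M} proved such convergence in $H^s$, $s>\frac d2+1$. The Euler equations were solved in critical Besov spaces by Vishik \cite{V} and, in $B^1_{\infty,1}$, by Pak and Park \cite{PP}. Guo, Li and Yin \cite{GLY} then proved continuous dependence, uniformly in $\e$, and the inviscid limit in $B^s_{p,r}$ for
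\begin{align}\label{eq:spr}
s>\frac dp+1,\ 1<r<\infty,\qquad\text{or}\qquad s=\frac dp+1,\ r=1.
\end{align}
Triebel-Lizorkin spaces and spaces of generalized smoothness are treated in \cite{GL,HR}. In the other direction, the Euler equations are ill-posed in critical Sobolev spaces \cite{BL,EJ}, in $C^1$ \cite{BL1,EM}, and, by recent work of Shikh Khalil \cite{SK} for $d=2$, in $B^1_{\infty,r}$ with $1<r<\infty$.

The largest space of Lipschitz data known to us in general dimension is due to Chae and Wolf \cite{CW}. With $\B$ the unit ball, define the affine oscillations
\[
\beta^{(b)}_k(u,x)=\inf_{\ell\ \text{affine}}\norm{2^ku(x+2^{-k}\cdot)-\ell}_{L^b(\B)},\qquad k\in\Z.
\]
They prove existence and uniqueness for the Euler equations under the pointwise Dini condition $\sup_x\sum_k\beta_k^{(b)}(u_0,x)<\infty$. The bounded fields in their spaces all lie in the space $\mathcal L$ with norm $\norm u_{L^\infty}+\sup_x\sum_k\beta^{(1)}_k(u,x)$, which contains $B^1_{\infty,1}$.

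Our purpose is to remove the summability over scales and to find what has to replace it. Two quantities appear. The first is the square function of Dorronsoro \cite{D} and Jones \cite{J},
\[
Ju(x)=\Big(\sum_{k\in\Z}\beta_k(u,x)^2\Big)^{1/2},\qquad \beta_k=\beta_k^{(2)}.
\]
The second measures cancellation between scales. For a sequence in a normed space $E$, let $\Var_a(c;E)$ be the supremum of the $\ell^a$ norms of $(\norm{c_{k_i}-c_{k_{i-1}}}_E)_{i}$ over all $k_0<\dots<k_n$. Fix any integer $N\geq d+2$. A \emph{test sequence} is a sequence $\mu=(\mu_k)_{k\in\Z}$ of smooth functions supported in $\{1\leq|\xi|\leq3\}$, only finitely many of them nonzero. Put
\[
\norm\mu_a=\sup_k\norm{\mu_k}_{C^{N+1}}+\Var_a(\mu;C^N),\qquad \Lambda_\mu u=\sum_k2^k\mu_k(2^{-k}D)u.
\]
For $1\leq q\leq\infty$ and $\frac1q+\frac1{q'}=1$, let $X_q$ be the space of bounded continuous fields with finite norm
\[
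\norm u_{X_q}=\norm u_{L^\infty}+\sup_xJu(x)+\sup_xM_qu(x),\qquad M_qu(x)=\sup_{\norm\mu_{q'}\leq1}|\Lambda_\mu u(x)|.
\]
Thus $M_1$ tests $\na u$ against all Mikhlin multipliers, while $M_2$ tests it only against those of bounded $2$-variation across scales. The spaces increase with $q$ and with $N$, and by Lemma \ref{lem:X}
\begin{align}\label{eq:emb}
B^1_{\infty,1}\hookrightarrow\mathcal L\hookrightarrow X_1\hookrightarrow X_2\hookrightarrow X_\infty\hookrightarrow W^{1,\infty}.
\end{align}
Let $\mathring X_q$ be the closure of $C_b^\infty$ in $X_q$. The operators $S_n$ and $\De_j$ are defined in Section 2. Our main result is the following.

\begin{thm}\label{th1}
Let $d\geq2$ and $1\leq q\leq2$. There are $c,C>0$, depending only on $d,N,q$, with the following property. For $R>0$, $\e\in[0,1]$ and $u_0\in B_R=\{\phi:\norm\phi_{X_q}\leq R,\ \dv\phi=0\}$, the system \eqref{eq:NS} has a unique Lipschitz solution $S_T^\e(u_0)$ on $[0,T]$, $T=c/R$. Moreover:

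1) (Uniform bounds): $\norm{S_T^\e(u_0)}_{L^\infty_TX_q}\leq CR$. If also $u_0\in B^s_{p,r}$ with $s>-1$ and $p,r\in[1,\infty]$, then $\norm{S^\e_T(u_0)}_{L^\infty_TB^s_{p,r}}\leq C_s\norm{u_0}_{B^s_{p,r}}$.

2) (Continuous dependence and inviscid limit in $X_q$): for $u_0,\psi\in B_R$, $\e,\e'\in[0,1]$ and $n\geq0$,
\begin{align}\label{eq:main}
\norm{S_T^\e(\psi)-S_T^{\e'}(u_0)}_{L_T^\infty X_q}\leq C\big(\norm{u_0-S_nu_0}_{X_q}+2^{3n/2}\norm{\psi-u_0}_{X_q}+4^n|\e-\e'|\big).
\end{align}
In particular, $(\e,u_0)\mapsto S^\e_T(u_0)$ is continuous from $[0,1]\times(B_R\cap\mathring X_q)$ to $C([0,T];\mathring X_q)$.

3) (Continuous dependence and inviscid limit in Besov spaces): let $s>-1$, $p\in[1,\infty]$ and $r\in[1,\infty)$, and give $B_R\cap B^s_{p,r}$ the topology of $B^s_{p,r}$. Then $(\e,u_0)\mapsto S^\e_T(u_0)$ is continuous from $[0,1]\times(B_R\cap B^s_{p,r})$ to $C([0,T];B^s_{p,r})$.
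\end{thm}

\begin{rem}
Joint continuity gives the inviscid limit and, as $[0,1]$ is compact, continuous dependence uniformly in $\e$. Under \eqref{eq:spr} we have $B^s_{p,r}\hookrightarrow B^1_{\infty,1}$, so Theorem \ref{th1} contains the theorem of \cite{GLY}. For $r=\infty$ the inviscid limit in $B^s_{p,r}$ is known to fail \cite{YL}.
\end{rem}

\begin{rem}\label{rem:ex}
Already for $\e=0$, existence in $X_2$ does not follow from \cite{CW}. Let $v\neq0$ be smooth, divergence-free and supported in $\{\frac12<|x|<1\}$, and let
\[
u_0(x)=\sum_{j\geq1}\frac{(-1)^j}{\lceil j/2\rceil}\,2^{-j}v(2^jx).
\]
By Lemma \ref{lem:ex}, $u_0\in\mathring X_q$ for every $q>1$. But $\beta^{(1)}_j(u_0,0)\geq c/j$, so $u_0\notin\mathcal L$.
\end{rem}

The next two theorems show that the conditions on $J$ and $M_2$ are sharp. For $a\geq0$ let
\[
\De_j^*f(x)=\sup_y|\De_jf(y)|(1+2^j|x-y|)^{-a}
\]
be Peetre's maximal function \cite{P}. Call a Banach space $Y$ of vector fields \emph{solid} if there are $a$ and $C$ such that, whenever $f\in Y$ and $g$ is a Schwartz field with $|\De_jg|\leq\De_j^*f$ for all $j\geq-1$, we have $g\in Y$ and $\norm g_Y\leq C\norm f_Y$. By Peetre's maximal inequality, this holds for $B^s_{p,r}$, for $F^s_{p,r}$ with $p<\infty$, and for their versions with generalized smoothness.

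\begin{thm}\label{th2}
Let $Y\hookrightarrow W^{1,\infty}$ be solid. The following are equivalent.

(i) There are $\delta,T,L>0$ such that, for every divergence-free $u_0\in Y$ with $\norm{u_0}_Y\leq\delta$, the Euler equations have a Lipschitz solution with $\norm u_{L^\infty_TW^{1,\infty}}\leq L$.

(ii) $\sup_xJf(x)\leq C\norm f_Y$ for all $f\in Y$.

(iii) $Y\hookrightarrow X_1$ when $N$ is large enough.

\noindent For the spaces $Y_a$ with norm $\sup_x\sum_j2^j\De_j^*f(x)$, which increase with $a$ from $Y_0=B^1_{\infty,1}$, these conditions hold if and only if $a\leq2$.
\end{thm}

\begin{thm}\label{th3}
There is a divergence-free $u_0\in\bigcap_{q>2}\mathring X_q$ for which the Euler equations have no Lipschitz solution on any interval $[0,T]$, $T>0$. If $d=2$, then $u_0$ has compact support and is smooth away from the origin.
\end{thm}

\begin{rem}
So Theorem \ref{th1} covers every solid space satisfying (i), and it holds in $X_q$ exactly when $q\leq2$. We do not claim that $X_2$ is maximal among all Banach spaces. Nor do we treat data that grow at infinity, which \cite{CW} allows, or the non-Lipschitz solutions of the two-dimensional theory.
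\end{rem}

Let us describe the proof. Near a trajectory and at scale $2^{-k}$, we split the velocity into a linear part $A_k$ and a remainder $\rho_k$; the use of affine approximation follows \cite{CW}. The terms quadratic in $\rho_k$ are controlled by $J$. The linear terms form a sum of $\rho_k$ against coefficients depending on $A_k$. Since $\rho_k$ determines $A_{k+1}-A_k$, this is a Stieltjes sum in the variable $k$. Instead of summing it absolutely, we treat it as a Young integral \cite{Y}. The definition of $M_q$ is modelled on the duality between the spaces $U^q$ and $V^{q'}$ \cite{HHK}, and Theorem \ref{th3} realizes in a fluid the area obstruction known from rough path theory \cite{Ly}. Viscosity is handled by random translations, as in \cite{CI}. As in \cite{GLY}, continuity comes from the method of Bona and Smith \cite{BS}.

\section{Preliminaries}

We refer to \cite{BCD} for Littlewood-Paley theory. Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq\frac32$. Put $\varphi(\xi)=\chi(\xi/2)-\chi(\xi)$, $S_k=\chi(2^{-k}D)$ and $\dot\De_k=\varphi(2^{-k}D)$ for $k\in\Z$. Let $\De_j=\dot\De_j$ for $j\geq0$ and $\De_{-1}=S_0$, and $\norm u_{B^s_{p,r}}=\norm{(2^{js}\norm{\De_ju}_{L^p})_{j\geq-1}}_{\ell^r}$. A function of $(t,x)$ is called \emph{smooth} if it is continuous in $t$ with values in every $C_b^m$. We write $\jp z=1+|z|$ and $\na u=(\p_ju_i)_{ij}$.

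For divergence-free $u,v\in W^{1,\infty}$ we have $\p_i\p_j(u_iv_j)=\dv(v\cdot\na u)=\tr(\na u\na v)$. Hence the series
\begin{align}\label{eq:Pi}
\Pi(u,v)=\sum_{k\in\Z}\dot\De_k\na(-\De)^{-1}\p_i\p_j(u_iv_j)
\end{align}
has $k$-th term bounded by $C2^{-|k|}\norm u_{W^{1,\infty}}\norm v_{W^{1,\infty}}$. The form $\Pi$ is symmetric, and in \eqref{eq:NS} we take $\na P=\Pi(u,u)$.

Given a point $x$, define
\[
u_{x,k}(z)=2^k\big(u(x+2^{-k}z)-u(x)\big),\qquad A^u_k=\na S_ku(x),\qquad \rho^u_k(z)=u_{x,k}(z)-A_k^uz.
\]
Then $\na S_0\rho_k^u(0)=0$ and $|A_k^u|+|\na\rho^u_k|\leq C\norm{\na u}_{L^\infty}$. Let $\nu(z)=\jp z^{-d-3}$, and write $\norm\cdot_\nu$ for the norm of $L^2(\nu\,dz)$. If $m$ is smooth and supported in $\{\frac12\leq|\xi|\leq6\}$, its kernel $\psi(z)=(2\pi)^{-d}\int m(\xi)e^{-iz\cdot\xi}d\xi$ is orthogonal to affine functions, and
\begin{align}\label{eq:ker}
2^km(2^{-k}D)u(x)=\int\rho_k^u\psi\,dz,\qquad|\p^\alpha\psi(z)|\leq C_\alpha\norm m_{C^{N+1}}\jp z^{-N-1}.
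\end{align}
Note that $\jp z^{-N-1}\leq\nu(z)$. Finally, put $\norm c_{V^a}=\sup_k|c_k|+\Var_a(c)$ and $V_qu(x)=\norm{(A_k^u)_k}_{V^{q'}}$.

The norm of $X_q$ is translation invariant, so the $S_n$ are uniformly bounded on $X_q$. It is also lower semicontinuous under uniform convergence.

\begin{lem}\label{lem:X}
Let $u$ be bounded and continuous.

1) $Ju(x)$ is comparable to $(\sum_k\norm{\rho_k^u}_\nu^2)^{1/2}$.

2) $\norm{(A^u_k)_k}_{V^q}\leq CM_qu(x)$ for $1\leq q\leq\infty$. In particular, $V_qu\leq CM_qu$ if $q\leq2$. Also $V_1u\leq C\norm{\na u}_{L^\infty}$.

3) The embeddings \eqref{eq:emb} hold.
\end{lem}

\begin{proof}
1) Let $b\in\{1,2\}$, and let $\ell_k$ be the orthogonal projection of $u$ on affine functions in $L^2(B(x,2^{-k}))$. It is a best $L^b$ approximation up to a constant factor. Therefore
\[
|\ell_{k+1}(y)-\ell_k(y)|\leq C\beta^{(b)}_k\,(2^{-k}+|y-x|),\qquad y\in\R^d.
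\]
Put $e_k(z)=2^k(u-\ell_k)(x+2^{-k}z)$. By telescoping, the $L^b$ average of $e_k$ over $\{|z|\leq2^l\}$, $l\geq0$, is at most $C2^l\sum_{i=0}^l\beta^{(b)}_{k-i}$. Since $\ell_i(x)\to u(x)$, also $|e_k(0)|\leq C\sum_{i\geq k}2^{k-i}\beta_i^{(b)}$. Now $\rho_k^u=e_k-e_k(0)-\na S_0e_k(0)z$. Summing over dyadic shells, we get
\begin{align}\label{eq:rho}
\norm{\rho_k^u}_{L^b(\nu\,dz)}\leq C\sum_i2^{-|i-k|/2}\beta_i^{(b)}(u,x).
\end{align}
Together with $\beta_k\leq C\norm{\rho_k^u}_\nu$, this proves 1).

2) We have $A^u_{k+1}-A_k^u=\na\dot\De_ku(x)$. Given $k_0<\dots<k_n$ and a unit vector $(c_i)$ of $\ell^{q'}$, take $\mu_k=c_i\xi_l\varphi(\xi)$ for $k_{i-1}\leq k<k_i$, and $\mu_k=0$ for the other $k$. Then $\norm\mu_{q'}\leq C$, because each $c_i$ occurs in at most two nonzero increments along any increasing sequence of indices. By duality $\Var_q(A^u)\leq CM_qu(x)$. As $A_k^u\to0$ for $k\to-\infty$, this also bounds $\sup_k|A_k^u|$. If $q\leq2$, then $\Var_{q'}\leq\Var_q$. The bound for $V_1u$ is clear.

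3) Taylor's formula gives $\beta_k(\De_ju,x)\leq C2^{-|k-j|}2^j\norm{\De_ju}_{L^\infty}$, which is the first embedding, and the last one follows from 2). Let $\norm u_{\mathcal L}\leq1$. By \eqref{eq:ker} and \eqref{eq:rho}, $M_1u\leq C\sum_k\norm{\rho_k^u}_{L^1(\nu\,dz)}\leq C$. Hence $\norm{\na u}_{L^\infty}\leq C$ and $|\rho_k^u|\leq C$ on $\B$. So $\beta_k^2\leq C\norm{\rho^u_k}_{L^1(\nu\,dz)}$ and $Ju\leq C$.
\end{proof}

\begin{lem}\label{lem:test}
Let $\mu$ be a test sequence, $c_k$ scalars, $G_k$ real matrices with $|G_k-I|\leq\frac12$, and $m\in C^\infty(\R^d\setminus\{0\})$. Then $\tilde\mu_k(\xi)=c_km(\xi)\mu_k(G_k\xi)$ satisfies
\[
|\Lambda_{\tilde\mu}u(x)|\leq C_m\norm c_{V^{q'}}\norm G_{V^{q'}}\norm\mu_{q'}M_qu(x).
\]
\end{lem}

\begin{proof}
We have
\[
\norm{\mu_k(G_k\cdot)-\mu_j(G_j\cdot)}_{C^N}\leq C\norm{\mu_k-\mu_j}_{C^N}+C|G_k-G_j|\norm{\mu_j}_{C^{N+1}}.
\]
With the product rule this gives $\norm{\tilde\mu}_{q'}\leq C_m\norm c_{V^{q'}}\norm G_{V^{q'}}\norm\mu_{q'}$. On the support of $\tilde\mu_k$ we have $\sum_{|l|\leq2}\varphi(2^{-l}\xi)=1$. So $\Lambda_{\tilde\mu}=\sum_{|l|\leq2}2^{-l}\Lambda_{\mu^l}$, with the test sequences $\mu^l_{k+l}(\xi)=\tilde\mu_k(2^l\xi)\varphi(\xi)$.
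\end{proof}

We now estimate the pressure.

\begin{lem}\label{lem:P}
Let $u,v\in C_b^\infty$ be divergence-free. At every point,
\begin{align*}
J\Pi(u,v)&\leq C\big(\norm{\na u}_{L^\infty}Jv+\norm{\na v}_{L^\infty}Ju\big),\\
M_q\Pi(u,v)&\leq C\big(V_qu\,M_qv+V_qv\,M_qu+Ju\,Jv\big).
\end{align*}
Consequently $\norm{\Pi(u,v)}_{X_q}\leq C\norm u_{X_q}\norm v_{X_q}$ for $q\leq2$.
\end{lem}

\begin{proof}
The remainders are divergence-free, so
\[
\tr(\na u_{x,k}\na v_{x,k})=\tr(A_k^uA_k^v)+\dv\big(A_k^v\rho_k^u+A_k^u\rho_k^v+\rho_k^v\cdot\na\rho_k^u\big).
\]
Let $\psi$ be a Schwartz field orthogonal to affine fields, and let $\theta=(-\De)^{-1}\dv\psi$. Then $\theta=O(|z|^{-d-1})$ and $\int\theta=0$. Hence
\begin{align}\label{eq:Pid}
\int\Pi(u,v)_{x,k}\cdot\psi=-\int\theta\tr(\na u_{x,k}\na v_{x,k})=\int\na\theta\cdot\big(A_k^v\rho_k^u+A_k^u\rho_k^v+\rho_k^v\cdot\na\rho_k^u\big).
\end{align}
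If $\psi\in C_c^\infty(\B)$ and $\norm\psi_{L^2}\leq1$, then $\norm{\na\theta}_{L^2}\leq1$ and $|\na\theta|\leq C|z|^{-d-2}$ for $|z|\geq2$. Thus $\int|\na\theta|^2\nu^{-1}\leq C$. Taking the supremum over such $\psi$ gives
\[
\beta_k(\Pi(u,v),x)\leq C\big(\norm{\na v}_{L^\infty}\norm{\rho_k^u}_\nu+\norm{\na u}_{L^\infty}\norm{\rho_k^v}_\nu\big),
\]
and the first estimate follows.

Next let $\norm\mu_{q'}\leq1$ and $\psi=\psi_ke_l$, where $\psi_k$ is the kernel of $\mu_k$. The components of $\na\theta$ are the kernels of $\xi_i\xi_l|\xi|^{-2}\mu_k$, up to sign. By Lemma \ref{lem:test}, the sum over $k$ of the first two terms in \eqref{eq:Pid} is at most $C(V_qv\,M_qu+V_qu\,M_qv)$. The third term equals $-\int\na^2\theta:\rho_k^u\otimes\rho_k^v$, and $|\na^2\theta|\leq C\nu$. Its sum is therefore at most $CJu\,Jv$.
\end{proof}

The following transport estimate is the main step.

\begin{lem}\label{lem:T}
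Let $f,g,v$ be smooth on $[0,t]$, with $\dv v=0$ and $\p_sf+v\cdot\na f=g$. Let $x_s$ be a trajectory of $v$, and evaluate all pointwise quantities at $(s,x_s)$. Let $\Phi_k^s$ be the flow of $v_{x_s,k}$ from time $0$ to time $s$. If $\int_0^t(\norm{\na v}_{L^\infty}+V_qv)\,ds$ is smaller than a suitable constant, then
\begin{gather}
\Big(\sum_k\norm{\rho_k^f(t)\circ\Phi_k^t-\rho_k^f(0)}_\nu^2\Big)^{1/2}\leq C\int_0^t\big(\norm{\na v}_{L^\infty}Jf+\norm{\na f}_{L^\infty}Jv+Jg\big)ds,\label{eq:T1}\\
M_qf(t)\leq CM_qf(0)+C\int_0^t\big(Jf\,Jv+V_qf\,M_qv+M_qg\big)ds.\label{eq:T2}
\end{gather}
Moreover, $Jf(t)$ is bounded by $CJf(0)$ plus the right side of \eqref{eq:T1}.
\end{lem}

\begin{proof}
Put $W_k=v_{x_s,k}=A_k^vz+\rho_k^v$ and $D_s=\p_s+W_k\cdot\na_z$. The chain rule gives $D_sf_{x_s,k}=g_{x_s,k}$. Hence, for some matrix $E_k(s)$,
\begin{align}\label{eq:rhoeq}
D_s\rho_k^f=\rho_k^g-A_k^f\rho_k^v-E_kz.
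\end{align}
The functional $h\mapsto\na S_0h(0)$ annihilates $\p_s\rho_k^f$, $\rho_k^g$ and $\rho_k^v$. So $E_k=-\na S_0(W_k\cdot\na\rho_k^f)(0)$. Since $\dv W_k=0$ and $|W_k|\leq\norm{\na v}_{L^\infty}|z|$, integration by parts gives $|E_k|\leq C\norm{\na v}_{L^\infty}\norm{\rho_k^f}_\nu$. The maps $\Phi_k^s$ preserve volume, and
\begin{align}\label{eq:Phi}
|\Phi_k^s(z)-z|\leq C|z|\int_0^s\norm{\na v}_{L^\infty}\leq\frac{|z|}2.
\end{align}
Composition with them thus changes $\norm\cdot_\nu$ by a bounded factor. Integrating \eqref{eq:rhoeq} along $\Phi_k^s$ proves \eqref{eq:T1} and the bound for $Jf(t)$.

For \eqref{eq:T2}, let $\norm\mu_{q'}\leq1$, and let $\psi_k$ be the kernel of $\mu_k$. Solve $\p_sG_k=A_k^vG_k$ with $G_k(t)=I$. Then $\det G_k=1$ and $|G_k-I|\leq\frac12$. Also $|G_k-G_j|\leq C\int_0^t|A_k^v-A_j^v|ds$, so $\norm{G(s)}_{V^{q'}}\leq C$ by Minkowski's inequality. The function $\psi_k^s(z)=\psi_k(G_k(s)^{-1}z)$ is the kernel of $\mu_k(G_k(s)^T\xi)$, and it solves $\p_s\psi_k^s+A_k^vz\cdot\na\psi_k^s=0$. Hence $D_s\psi_k^s=\rho_k^v\cdot\na\psi_k^s$, and by \eqref{eq:rhoeq}
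\[
\frac d{ds}\sum_k\int\rho_k^f\psi_k^s=\sum_k\int\rho_k^g\psi_k^s-\sum_kA_k^f\int\rho_k^v\psi_k^s+\sum_k\int\rho_k^f\,(\rho_k^v\cdot\na\psi_k^s).
\]
By Lemma \ref{lem:test}, the first two sums on the right are bounded by $CM_qg$ and $CV_qf\,M_qv$. The third is bounded by $CJf\,Jv$, since $|\na\psi_k^s|\leq C\nu$. The quantity $\sum_k\int\rho_k^f\psi_k^s$ equals $\Lambda_\mu f(t,x_t)$ at $s=t$, and it is at most $CM_qf(0)$ at $s=0$, again by Lemma \ref{lem:test}.
\end{proof}

\begin{lem}\label{lem:TD}
Let $q\leq2$ and $\e\geq0$. Let $f,g,v$ be smooth, with $\dv v=0$ and $\p_tf+v\cdot\na f-\e\De f=g$. There are $c_1,C>0$, independent of $\e$, such that $\int_0^t\norm v_{X_q}\leq c_1$ implies
\[
\norm{f(t)}_{X_q}\leq C\Big(\norm{f(0)}_{X_q}+\int_0^t\norm g_{X_q}ds\Big).
\]
\end{lem}

\begin{proof}
For $\e=0$, Lemmas \ref{lem:X} and \ref{lem:T} and the maximum principle give
\[
\norm{f(t)}_{X_q}\leq C\norm{f(0)}_{X_q}+C\int_0^t\big(\norm v_{X_q}\norm f_{X_q}+\norm g_{X_q}\big)ds,
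\]
and Gronwall's inequality applies. For $\e>0$, let $w_s$ be a Brownian motion, and write $\tilde h(s,x)=h(s,x+\sqrt{2\e}\,w_{t-s})$. By the Feynman-Kac formula, $f(t)=\E F(t)$, where $\p_sF+\tilde v\cdot\na F=\tilde g$ and $F(0)=\tilde f(0)$. The norm is translation invariant, so the case $\e=0$ bounds $F(t)$ for each path. Now take expectations.
\end{proof}

The last two lemmas are standard.

\begin{lem}\label{lem:B}
Let $u,w\in W^{1,\infty}$ be divergence-free, $L=\norm u_{W^{1,\infty}}$, $1\leq p\leq\infty$ and $j\geq-1$. Then
\begin{multline*}
\norm{[u\cdot\na,\De_j]w}_{L^p}+\norm{\De_j(w\cdot\na u)}_{L^p}+\norm{\De_j\Pi(u,w)}_{L^p}\\
\leq CL\sum_k\min(1,2^{j-k})\norm{\De_kw}_{L^p}.
\end{multline*}
If $w=u$, the first and third terms are bounded by $CL\sum_{k\geq j-5}2^{j-k}\norm{\De_ku}_{L^p}$.
\end{lem}

\begin{proof}
Decompose $w=\sum_k\De_kw$. For $k\leq j+5$, use $\norm{[u,\De_j]}_{L^p\to L^p}\leq CL2^{-j}$ and $\Pi(u,w)=\na(-\De)^{-1}\dv(w\cdot\na u)$. When $j=-1$, use instead that $S_0\na^3(-\De)^{-1}$ has an integrable kernel. For $k>j+5$, each term is an operator of norm $C2^j$ applied to $\sum_{|i-k|\leq2}\De_iu\otimes\De_kw$, and $\norm{\De_iu}_{L^\infty}\leq CL2^{-i}$. If $w=u$, put $u^\flat=\sum_{k<j-5}\De_ku$. It contributes to the first and third terms only through the products $\De_iu\cdot\na u^\flat$ with $|i-j|\leq2$, whose norms are at most $CL\norm{\De_iu}_{L^p}$.
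\end{proof}

\begin{lem}[Theorem 1.1, \cite{GLY}]\label{lem:loc}
Let $1\leq p\leq\infty$ and $\e\in[0,1]$, and let $u_0$ be divergence-free and belong to $B^m_{p,1}$ for all $m$. Then \eqref{eq:NS} has a solution which lies in $C([0,T_0];B^m_{p,1})$ for all $m$. The time $T_0>0$ depends only on $d$, $p$ and a bound for $\norm{u_0}_{B^{1+d/p}_{p,1}}$.
\end{lem}

\section{Proof of Theorem \ref{th1}}

In this section $X=X_q$ with $q\leq2$.

{\bf Step 1.} We prove existence, uniqueness and the uniform bounds.

First let $u$ be a solution given by Lemma \ref{lem:loc}, with $\norm u_{L^\infty_TW^{1,\infty}}\leq L$. For $s>-1$ put $a_j(t)=2^{js}\norm{\De_ju(t)}_{L^p}$. The $L^p$ estimate for $\p_t+u\cdot\na-\e\De$ and Lemma \ref{lem:B} give
\[
a_j(t)\leq a_j(0)+CL\int_0^t\sum_kK_{j-k}a_k\,d\tau,\qquad K_i=2^{(1+s)i}1_{\{i\leq5\}}.
\]
Since $K\in\ell^1(\Z)$, iteration yields
\begin{align}\label{eq:env}
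\sup_{t\leq T}a_j(t)\leq\sum_k\mathcal K_{j-k}a_k(0),\qquad\mathcal K=\sum_{m\geq0}\frac{(CLT)^m}{m!}K^{*m}\in\ell^1(\Z).
\end{align}
In particular, these solutions continue as long as they stay bounded in $W^{1,\infty}$.

Next let $u,v$ be Lipschitz solutions with viscosities $\e,\e'$, bounded by $L$ in $W^{1,\infty}$. Then $w=u-v$ solves
\begin{align}\label{eq:w}
\p_tw+u\cdot\na w-\e\De w=-w\cdot\na v-\Pi(u+v,w)+(\e-\e')\De v.
\end{align}
If $-1<\sigma<0$ and $w\in L_T^\infty B^\sigma_{p,\infty}$, Lemma \ref{lem:B} and Gronwall's inequality give
\begin{align}\label{eq:weak}
\norm w_{L_T^\infty B^\sigma_{p,\infty}}\leq Ce^{CLT}\big(\norm{w(0)}_{B^\sigma_{p,\infty}}+|\e-\e'|\,T\norm{\De v}_{L^\infty_TB^\sigma_{p,\infty}}\big),
\end{align}
where the last term is absent if $\e=\e'$. Taking $p=\infty$ proves uniqueness.

For smooth $u_0\in B_R$, Lemmas \ref{lem:P} and \ref{lem:TD} give
\[
\norm{u(t)}_X\leq C\Big(R+\int_0^t\norm u_X^2\,d\tau\Big)\qquad\text{as long as}\qquad\int_0^t\norm u_X\,d\tau\leq c_1.
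\]
By a continuity argument, the solution exists on $[0,c/R]$ and $\norm{u(t)}_X\leq CR$ there. We decrease $c$ so that $T=c/R$ serves for all data in $B_{C'R}$, where $C'$ is a large fixed constant, and so that Lemma \ref{lem:TD} applies to all these solutions.

For general $u_0\in B_R$, the solutions with data $S_mu_0$ are bounded in $L_T^\infty X$. By \eqref{eq:weak} they converge in $C([0,T];B^{-1/2}_{\infty,\infty})$, hence uniformly. The limit is a Lipschitz solution. By lower semicontinuity it satisfies $\norm u_{L^\infty_TX}\leq CR$ and, up to a constant factor, \eqref{eq:env}. As $LT\leq C$, part 1) follows.

{\bf Step 2.} We prove part 2).

Let $v=S_T^{\e'}(S_nu_0)$. By part 1),
\begin{align}\label{eq:high}
\norm v_{L_T^\infty B^s_{\infty,1}}\leq C_s2^{n(s-1)}R,\qquad s>1.
\end{align}
Let $u=S^\e_T(\psi)$ with $\psi$ smooth, and let $w=u-v$. We claim that
\begin{align}\label{eq:prod}
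\norm{w\cdot\na v}_X\leq CR\big(\norm w_X+2^n\norm w_{L^\infty}\big).
\end{align}
Fix $x$ and write $w\cdot\na v=\na v(x)w+h$, where $h(y)=(\na v(y)-\na v(x))w(y)$. The first term has norm at most $CR\norm w_X$. Put $Z=R(\norm{\na w}_{L^\infty}+2^n\norm w_{L^\infty})$. Then $|h|\leq CZ2^{-n}$, and by \eqref{eq:high} $h(y)$ differs from an affine function by at most $CZ2^n|y-x|^2$. So for $\norm\mu_{q'}\leq1$,
\[
\beta_k(h,x)+2^k|\mu_k(2^{-k}D)h(x)|\leq CZ2^{-|k-n|}.
\]
Summing over $k$ proves \eqref{eq:prod}.

Splitting frequencies at $2^n$ gives $2^n\norm w_{L^\infty}\leq C(2^{3n/2}\norm w_{B^{-1/2}_{\infty,\infty}}+\norm w_X)$. By \eqref{eq:high}, $\norm{\De v}_X\leq C4^nR$ and $\norm{\De v}_{B^{-1/2}_{\infty,\infty}}\leq C2^{n/2}R$. We apply Lemma \ref{lem:TD} to \eqref{eq:w}, and use Lemma \ref{lem:P}, \eqref{eq:weak}, \eqref{eq:prod} and Gronwall's inequality. Since $RT=c$, we obtain
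\begin{align}\label{eq:BS}
\norm{S_T^\e(\psi)-v}_{L_T^\infty X}\leq C\big(\norm{\psi-S_nu_0}_X+2^{3n/2}\norm{\psi-S_nu_0}_{B^{-1/2}_{\infty,\infty}}+4^n|\e-\e'|\big).
\end{align}
For general $\psi\in B_R$, apply this to $S_m\psi$ with $m>n$. We have $S_m\psi-S_nu_0=S_m(\psi-S_nu_0)$, so \eqref{eq:BS} follows on letting $m\to\infty$.

The spectrum of $u_0-S_nu_0$ lies in $\{|\xi|\geq2^n\}$. Hence
\[
2^{3n/2}\norm{u_0-S_nu_0}_{B^{-1/2}_{\infty,\infty}}\leq C\norm{u_0-S_nu_0}_X.
\]
Using \eqref{eq:BS} for $(\e,\psi)$ and for $(\e',u_0)$ gives \eqref{eq:main}. If $u_0\in\mathring X_q$, then $S_nu_0\to u_0$ in $X$. In that case \eqref{eq:BS} shows that the solution is a limit of smooth solutions in $L^\infty_TX$, and \eqref{eq:main} gives the joint continuity.

{\bf Step 3.} We prove part 3).

Let $\e_m\to\e$, and let $\psi_m\to u_0$ in $B^s_{p,r}$ with $\psi_m$ bounded by $C'R$ in $X$. Put $\sigma=\min(s,-\frac12)$. Comparing both solutions with $S_T^\e(S_nu_0)$ by \eqref{eq:weak}, we find
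\[
\limsup_{m\to\infty}\norm{S_T^{\e_m}(\psi_m)-S_T^\e(u_0)}_{L_T^\infty B^\sigma_{p,\infty}}\leq C\norm{u_0-S_nu_0}_{B^\sigma_{p,\infty}}.
\]
The right side tends to $0$ as $n\to\infty$, so every dyadic block converges in $L_T^\infty L^p$. The right sides of \eqref{eq:env} for the data $\psi_m$ converge in $\ell^r$. As $r<\infty$, their tails are small uniformly in $m$. This gives convergence in $L_T^\infty B^s_{p,r}$. The choice $\psi_m=S_mu_0$, $\e_m=\e$ gives continuity in time. \qed

\section{Proof of Theorem \ref{th2}}

We first show that a Lipschitz bound on a solution limits the initial Hessian of the pressure. Write $H(u,x)=\na\Pi(u,u)(x)$.

\begin{lem}\label{lem:H}
Let $u$ be a smooth Euler solution on $[0,t]$ with $\norm{\na u}_{L^\infty}\leq L$. If $Lt$ is smaller than a suitable constant, then for every $x$
\[
|H(u_0,x)|\leq CL\big(t^{-1}+M_1u_0(x)+t\,Ju_0(x)^2\big).
\]
\end{lem}

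\begin{proof}
Evaluate everything on the trajectory $x_s$ from $x$, and put $J_0=Ju_0(x)$ and $M_0=M_1u_0(x)$. Apply Lemma \ref{lem:T} with $q=1$, $f=v=u$ and $g=-\Pi(u,u)$. Since $V_1u\leq CL$, Lemma \ref{lem:P} and Gronwall's inequality give, for $s\leq t$,
\[
Ju(s)\leq CJ_0,\qquad M_1u(s)\leq C(M_0+tJ_0^2),\qquad\sum_k\norm{\rho_k^u(s)\circ\Phi_k^s-\rho_k^u(0)}_\nu^2\leq C(LtJ_0)^2.
\]
Use \eqref{eq:Pid} for the symbols $\xi_l\varphi(\xi)$ and sum over $k$. This shows that
\[
H(s)=Q(s)+O(LM_1u(s)),\qquad Q(s)=\sum_k\int\Theta:\rho_k^u(s)\otimes\rho_k^u(s)\,dz,
\]
for a fixed Schwartz tensor $\Theta$. Change variables by $\Phi_k^s$ in $Q(s)$. By \eqref{eq:Phi}, $|\Theta\circ\Phi_k^s-\Theta|\leq CLt\,\nu$, so $|Q(s)-Q(0)|\leq CLtJ_0^2$. Therefore $|H(s)-H(0)|\leq CL(M_0+tJ_0^2)$. It remains to integrate $\frac d{ds}\na u(s,x_s)=-(\na u)^2-H(s)$ over $[0,t]$.
\end{proof}

Theorem \ref{th1} gives (iii)$\Rightarrow$(i). For the other implications let $\norm f_Y\leq1$. We estimate at the origin. The argument is the same, with the same constants, at any other point. Put
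\[
c_{j,n}=2^j\De_j^*f(2^{-j}n),\qquad G^2=\sum_{j\geq0}\sum_{n\in\Z^d}c_{j,n}^2\jp n^{-d-2}.
\]
Let $\theta=(-\p_2\Psi,\p_1\Psi,0,\dots,0)$, where $\hat\Psi\geq0$ is smooth, even, nonzero and supported very close to $\pm\frac74e_1$. Then $\dv\theta=0$, $\na\theta(0)\neq0$, and $\Sigma=\int\theta\otimes\theta$ satisfies $\Sigma_{22}>\Sigma_{11}$. The field $\theta_{j,n}(y)=2^{-j}\theta(2^jy-n)$ satisfies $\De_i\theta_{j,n}=\delta_{ij}\theta_{j,n}$. We will use the inequality $\De_j^*f(y')\leq\jp{2^j(y-y')}^a\De_j^*f(y)$ repeatedly.

{\bf Step 1.} We show that (ii)$\Rightarrow$(iii).

The field $g=\sum_{j=0}^mc_{j,0}\theta_{j,0}$ satisfies $|\De_jg|\leq C\De_j^*f$. Hence $|\na g(0)|\leq C\norm g_Y\leq C$, which means that
\begin{align}\label{eq:Pee}
\sum_{j\geq-1}2^j\De_j^*f(0)\leq C.
\end{align}
Fix $N\geq d+2$ with $N>a+d$, and let $\norm\mu_\infty\leq1$. By \eqref{eq:ker}, $|\mu_k(2^{-k}D)f(0)|$ is at most $C\sum_{|j-k|\leq1}\De_j^*f(0)$ for $k\geq1$, and at most $C\norm f_{L^\infty}$ for $k\leq0$. Thus $M_1f\leq C\norm f_Y$ on every solid $Y\hookrightarrow W^{1,\infty}$, and (ii) implies (iii).

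{\bf Step 2.} We show that (i) implies $G\leq C$.

Let $\Gamma$ be the fundamental solution of $-\De$. As $|y|\to\infty$,
\[
H(\theta,y)=\na^2(\Sigma:\na^2\Gamma)(y)+O(|y|^{-d-3}).
\]
The function $\Sigma:\na^2\Gamma$ is homogeneous of degree $-d$. It is not zero, because $\Sigma$ is not a multiple of the identity. So its Hessian is not identically zero. Hence there are an open cone $\mathcal C$, a linear functional $\ell$ on matrices, and $n_0\geq1$ such that
\[
\ell(H(\theta,-n))\geq c|n|^{-d-2}\qquad\text{for }n\in\mathcal C,\ |n|\geq n_0.
\]
On the other hand,
\[
J\theta(y)^2\leq C|y|^{-d-2}\qquad\text{for }|y|\geq1.
\]
Indeed, if $2^{-k}\geq|y|/2$, then $\beta_k^2\leq2^{k(d+2)}\norm\theta_{L^2}^2$. Otherwise $\beta_k\leq C2^{-k}\sup_{B(y,|y|/2)}|\na^2\theta|$.

Let $\mathcal F$ be a finite set of pairs $(j,n)$ with $j\geq0$, $n\in\mathcal C$ and $|n|\geq n_0$. Take independent uniform random signs $\epsilon_{j,n}$, and put
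\[
u_0=\kappa\sum_{\mathcal F}\epsilon_{j,n}c_{j,n}\theta_{j,n},\qquad G_{\mathcal F}^2=\sum_{\mathcal F}c_{j,n}^2|n|^{-d-2}.
\]
For every choice of signs, $|\De_ju_0|\leq C\kappa\De_j^*f$. So we can fix $\kappa>0$, independent of $f$ and $\mathcal F$, such that $\norm{u_0}_Y\leq\delta$. By Step 1, $M_1u_0\leq C$. The solution given by (i) is smooth, by uniqueness and \eqref{eq:env}. Both $H(\cdot,0)$ and $J(\cdot)(0)^2$ are quadratic forms, and they are invariant under the scaling $u\mapsto2^{-j}u(2^j\cdot)$. The cross terms have mean zero, so
\[
\E\,\ell(H(u_0,0))\geq c\kappa^2G_{\mathcal F}^2,\qquad\E\,Ju_0(0)^2\leq C\kappa^2G_{\mathcal F}^2.
\]
Taking expectations in Lemma \ref{lem:H} gives, for all small $t$,
\[
c\kappa^2G_{\mathcal F}^2\leq CL(t^{-1}+1)+CLt\kappa^2G_{\mathcal F}^2.
\]
Fix $t$ so that the last term is absorbed. Then $G_{\mathcal F}\leq C$, uniformly in $f$ and $\mathcal F$. Finitely many rotations of $\mathcal C$ cover $\R^d\setminus\{0\}$, and the argument applies to each of them with $\theta$ rotated. For $|n|<n_0$ we use $c_{j,n}\leq Cc_{j,0}$ and \eqref{eq:Pee}. Thus $G\leq C$.

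{\bf Step 3.} We show that $Jf(0)\leq C(1+G)$, which completes (i)$\Rightarrow$(ii).

For $k<0$ we have $\beta_k(f,0)\leq C2^k$. For $k\geq0$ split $f=f_{<k}+f_{\geq k}$, where $f_{\geq k}=\sum_{j\geq k}\De_jf$. Taylor's formula gives
\[
\beta_k(f_{<k},0)\leq C\sum_{j<k}2^{j-k}\,2^j\De_j^*f(0),
\]
and this is summable in $k$ by \eqref{eq:Pee}. Choose a Schwartz function $\eta$ with $|\eta|\geq1$ on $\B$ and spectrum in $\{|\xi|\leq\frac12\}$. The spectra of $\eta(2^k\cdot)\De_jf$, $j\geq k$, have bounded overlap. By Plancherel's theorem,
\begin{align*}
\sum_{k\geq0}\beta_k(f_{\geq k},0)^2&\leq C\sum_{j\geq0}\int\sum_{k\leq j}2^{k(d+2)}|\eta(2^ky)|^2|\De_jf|^2dy\\
&\leq C\sum_{j\geq0}\int2^{j(d+2)}\jp{2^jy}^{-d-2}|\De_jf|^2dy\leq CG^2.
\end{align*}

{\bf Step 4.} We treat the spaces $Y_a$, which are solid and embedded in $W^{1,\infty}$.

If $a\leq2$ and $\norm f_{Y_a}\leq1$, then $c_{j,n}\leq\min(1,c_{j,0}\jp n^2)$. Hence $\sum_nc_{j,n}^2\jp n^{-d-2}\leq Cc_{j,0}$. So $G\leq C$, and (ii) follows from Step 3.

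Let $a>2$. Take a real Schwartz function $\zeta\neq0$ with compact spectrum and $|\zeta(y)|\leq C|y|^a$. For large $D$ and $m=\lfloor D^a\rfloor$, put
\[
f(y)=\sum_{i=1}^m2^{-j_i}\zeta(2^{j_i}y/D)\cos\big(\tfrac742^{j_i}y_1\big)e_2,\qquad0\leq j_1<\dots<j_m.
\]
Then $2^{j_i}\De_{j_i}^*f(x)=F(2^{j_i}x)$, and the other blocks vanish. Here $F\leq C$, $F\leq CD^{-a}$ on $\B$, and $F\to0$ at infinity. If the $j_i$ are far enough apart, then for each $x$ all but one of these $m$ terms are at most $CD^{-a}$. So $\norm f_{Y_a}\leq C$. But $F(n)\geq c$ at $cD^d$ or more lattice points with $|n|\leq CD$. Hence $G^2\geq cD^{a-2}$, which is unbounded. By Step 2, (i) fails. \qed

\section{Proof of Theorem \ref{th3}}

We first estimate sums of concentric bumps.

\begin{lem}\label{lem:ex}
Let $E\subset C_c^\infty$ be a finite-dimensional normed space, $v_j\in E$, and $\lambda_j=2^{-k_j}$ with integers $0\leq k_1<k_2<\cdots$. Divide the indices into consecutive finite blocks $I_n$. Assume that $\sum_{j\in I_n}v_j=0$ for each $n$, and put $b_n=\sum_{j\in I_n}\norm{v_j}$. Then $u=\sum_j\lambda_jv_j(\cdot/\lambda_j)$ satisfies
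\[
\norm u_{X_q}\leq C_E\big(\norm{(\norm{v_j})_j}_{\ell^2}+\norm{(b_n)_n}_{\ell^q}\big).
\]
If the right side is finite and $q<\infty$, then $u\in\mathring X_q$.
\end{lem}

\begin{proof}
We have $\beta_k(\lambda_jv_j(\cdot/\lambda_j),x)\leq C2^{-|k-k_j|}\norm{v_j}$, which bounds $Ju$. Let $\norm\mu_{q'}\leq1$. Then $\Lambda_\mu u(x)=\sum_j(\Lambda_jv_j)(x/\lambda_j)$, where $\Lambda_j=\sum_l2^l\mu_{k_j+l}(2^{-l}D)$. For $v\in E$, Fourier inversion and one integration by parts give
\begin{gather*}
\jp y|\Lambda_jv(y)|+|\na\Lambda_jv(y)|\leq C\norm v,\\
|\Lambda_jv(0)-\Lambda_iv(0)|\leq C\norm v\sum_l2^{-|l|}\norm{\mu_{k_j+l}-\mu_{k_i+l}}_{L^\infty}.
\end{gather*}
By the first bound, $\Lambda_\mu u(x)=\sum_{\lambda_j\geq|x|}\Lambda_jv_j(0)+O(\sup_j\norm{v_j})$. In this sum at most one block is incomplete, and it contributes $O(\sup_nb_n)$. A complete block $I_n$ with first index $i$ contributes $\sum_{j\in I_n}(\Lambda_j-\Lambda_i)v_j(0)$. This is at most $Cb_n\sum_l2^{-|l|}o_{n,l}$, where $o_{n,l}=\max_{j\in I_n}\norm{\mu_{k_j+l}-\mu_{k_i+l}}_{L^\infty}$. For each $l$ we have $\norm{(o_{n,l})_n}_{\ell^{q'}}\leq1$, and H\"older's inequality concludes. For the last assertion, apply the estimate to the tails of the series.
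\end{proof}

It suffices to prove Theorem \ref{th3} for $d=2$. Indeed, a planar field, viewed in $\R^d$, has $X_q$ norm at most a constant times its planar norm with the same $N$. By uniqueness and symmetry, a Lipschitz solution with planar data remains planar. As in \cite{KS,BL,EJ}, we use vorticities that are odd in both variables. The device of assuming a Lipschitz bound in order to control the flow is also used in \cite{EJ}.

{\bf Step 1.} We construct the data.

Let $v^\alpha=(-\p_2\Psi^\alpha,\p_1\Psi^\alpha)$ for $\alpha=1,2$, where, in polar coordinates $(r,\vartheta)$,
\[
\Psi^1=-x_1x_2\,\zeta_1(r),\qquad\Psi^2=\zeta_2(r)\sin4\vartheta.
\]
Here $\zeta_1$ is smooth, equal to $1$ for $r\leq1$ and to $0$ for $r\geq2$, and $\zeta_2\in C_c^\infty(1,2)$ satisfies $12\int\zeta_2r^{-3}dr=1$. The vorticities $\De\Psi^\alpha$ are odd in both variables and supported in $\{1\leq r\leq2\}$. For a vorticity $\omega$ with this symmetry, supported in an annulus, the Biot-Savart velocity has gradient $\diag(s,-s)$ at the origin, where
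\[
s=\int K\omega,\qquad K(y)=\frac{y_1y_2}{\pi|y|^4}.
\]
Let $D_\sigma=\diag(e^\sigma,e^{-\sigma})$, $F_\alpha(\sigma)=\int K(D_\sigma y)\De\Psi^\alpha(y)\,dy$ and $F=(F_1,F_2)$. At $\sigma=0$ we have $K(D_\sigma y)=\sin2\vartheta/(2\pi r^2)$ and $\p_\sigma K(D_\sigma y)=-\sin4\vartheta/(\pi r^2)$. Also $v^1=(x_1,-x_2)$ near the origin. Hence
\begin{align}\label{eq:F}
F_1(0)=1,\qquad F_2(0)=0,\qquad F_2'(0)=-\int\Big(\zeta_2''+\frac{\zeta_2'}r-\frac{16\zeta_2}{r^2}\Big)\frac{dr}r=1.
\end{align}

Let the block $I_n$ have $4n$ indices. On it, let $\tau_j\in\R^2$ take in turn the values $n^{-3/2}e_1$, $n^{-3/2}e_2$, $-n^{-3/2}e_1$, $-n^{-3/2}e_2$, each $n$ times in a row. The partial sums of the $\tau_j$ thus go once around a square of side $n^{-1/2}$. Put
\[
\lambda_j=4^{-j^2},\qquad v_j=\tau_j^1v^1+\tau_j^2v^2,\qquad u_0=\sum_{j\geq1}\lambda_jv_j(\cdot/\lambda_j).
\]
Since $\sum_j|\tau_j|^2=4\sum_nn^{-2}$ and $b_n\leq Cn^{-1/2}$, Lemma \ref{lem:ex} gives $u_0\in\mathring X_q$ for every $q>2$.

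{\bf Step 2.} We derive a recursion in the scale.

Suppose that $u$ is a Lipschitz solution on $[0,T]$, with $\norm{\na u}_{L^\infty}\leq L$ and flow $\phi_t$. Decrease $T$ so that $e^{LT}\leq2$. By uniqueness the symmetry is preserved, so $\phi_t(0)=0$. The vorticity is transported, and equals $\sum_j\omega_j$ with $\omega_j(t)=(\operatorname{curl}v_j)(\phi_t^{-1}(\cdot)/\lambda_j)$. Each $\omega_j$ is odd in both variables, bounded by $C|\tau_j|$, and supported in $\Omega_j=\{\lambda_j/2\leq|x|\leq4\lambda_j\}$. Let $u_j$ be its Biot-Savart velocity. Then $u=\sum_ju_j$, since the difference is bounded, harmonic and zero at the origin. Put
\[
s_j(t)=\int K\omega_j(t),\qquad m_j=\sum_{i<j}s_i,\qquad\sigma_j(t)=\int_0^tm_j,\qquad\delta_j=|\tau_j|+2^{-j}.
\]
We have $|u_i|\leq C|\tau_i|\lambda_i$ everywhere, and $u_i$ is harmonic for $|x|<\lambda_i/2$. So for $i<j$ and $x\in\Omega_j$, we have $|u_i(x)-\diag(s_i,-s_i)x|\leq C\lambda_j^2/\lambda_i$. Summing over all $i$,
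\begin{align}\label{eq:lin}
|u(t,x)-\diag(m_j,-m_j)x|\leq C\delta_j\lambda_j,\qquad x\in\Omega_j.
\end{align}
Since $|u(t,x)|\leq L|x|$, it follows that
\begin{align}\label{eq:mbd}
|m_j(t)|\leq L_1:=L+C\qquad\text{for all }j\text{ and }t\leq T.
\end{align}
Decrease $T$ so that $L_1T\leq1$. By \eqref{eq:lin} and Duhamel's formula, $|\phi_t(y)-D_{\sigma_j(t)}y|\leq C\delta_j\lambda_j$ on the support of $\omega_j(0)$. Inserting this in $s_j(t)=\int K(\phi_t(y))\omega_j(0,y)\,dy$ gives, uniformly on $[0,T]$,
\begin{align}\label{eq:rec}
m_{j+1}-m_j=\tau_j\cdot F(\sigma_j)+O(|\tau_j|\delta_j).
\end{align}
The errors $\eta_n=\sum_{j\in I_n}|\tau_j|\delta_j$ satisfy $\sum_n\eta_n<\infty$ and $\eta_n\leq Cn^{-1/2}$.

{\bf Step 3.} We show that each square increases $m_j$ in proportion to its area.

Fix $n$, let $i$ be the first index of $I_n$, and put $b=n^{-1/2}$. For $j\in I_n$ let $\gamma_j=\sum_{i\leq l<j}\tau_l$, and let $\bar F(t)=\int_0^tF(\sigma_i(s))\,ds$. By \eqref{eq:rec}, $|m_j-m_i|+|\sigma_j-\sigma_i|\leq Cb$. Using \eqref{eq:rec} again and integrating in time, we get
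\[
\sigma_j-\sigma_i=\gamma_j\cdot\bar F+O(b^2+\eta_n).
\]
Now sum \eqref{eq:rec} over $I_n$ and expand $F(\sigma_j)$ around $\sigma_i$. Since $\sum_{I_n}\tau_j=0$,
\[
m_{i+4n}-m_i=\sum_{j\in I_n}\big(\tau_j\cdot F'(\sigma_i)\big)\big(\gamma_j\cdot\bar F\big)+O(b^3+\eta_n).
\]
Along the square we have $\sum\tau_j^2\gamma_j^1=b^2$, $\sum\tau_j^1\gamma_j^2=-b^2$ and $\sum\tau_j^\alpha\gamma_j^\alpha=-b^2/n$, the superscripts denoting components. Hence
\[
m_{i+4n}-m_i=\frac1n\big(F_2'(\sigma_i)\bar F_1-F_1'(\sigma_i)\bar F_2\big)+O(n^{-3/2}+\eta_n).
\]
By \eqref{eq:F} and $|\sigma_i(t)|\leq L_1t$, the expression in brackets equals $t(1+O(L_1t))$, uniformly in $n$. Fix $t\in(0,T]$ so small that it is at least $t/2$. Summing over $n$ shows that $m_j(t)$ is unbounded in $j$, which contradicts \eqref{eq:mbd}. \qed

\end{document}
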